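\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title{The smallest eigenvalues of Hamming and Johnson graphs:\\
a short proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Brouwer, Cioab\u{a}, Ihringer
\& McGinnis that settled the Van Dam--Sotirov conjecture and the Karloff
conjecture on smallest eigenvalues in the Hamming and Johnson schemes.
Both are obtained in full by one method: an induction that lowers the
diameter by two and the distance by one. No multiplicities, tail
estimates or computer checks are needed.
\end{abstract}

\section{Introduction}

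This note concerns the smallest eigenvalue, and the second largest in
absolute value, of the distance-$j$ graphs in the Hamming and Johnson
schemes. These numbers govern the behaviour of the Goemans--Williamson
algorithm on such graphs \cite{AS,Karloff}, and give bounds on the
max-$k$-cut and on the classical and quantum chromatic numbers
\cite{vDS,LCLL,NKZ}.

Two conjectures about them were proved by Brouwer, Cioab\u{a}, Ihringer
\& McGinnis \cite{BCIM}. We reprove the theorems that settle these
conjectures, taking from the literature only Delsarte's formulas
\eqref{K} and \eqref{E} for the eigenvalues. The other families of
graphs studied in \cite{BCIM} are not considered here.

\subsection{Hamming graphs}

For $q\ge2$, $d\ge1$ and $0\le j\le d$, the graph $H(d,q,j)$ joins two
words of length $d$ over a $q$-letter alphabet when their Hamming
distance is $j$. By Delsarte \cite[p.~39]{Delsarte}, its eigenvalues are
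\begin{equation}\label{K}
K_j(i)=\sum_h(-1)^h(q-1)^{j-h}\binom ih\binom{d-i}{j-h}
\qquad(0\le i\le d),
\end{equation}
with $K_j(0)$ the valency. Throughout, $h$ runs over the integers, and
$\binom mh=0$ unless $0\le h\le m$.

\begin{Conjecture}[Van Dam \& Sotirov \cite{vDS}]\label{vDSconj}
If $j\ge d-\frac{d-1}q$, and $q\ge3$ or $j$ is even, then no eigenvalue
of $H(d,q,j)$ is smaller than $K_j(1)$.
\end{Conjecture}

For $q=2$, an asymptotic version is due to Alon \& Sudakov \cite{AS}, and
the exact statement to Dumer \& Kapralova \cite[Cor.~10]{DK}. We use the
formulation of \cite[Theorem 1.2, Corollary 1.3]{BCIM}.

\begin{Theorem}\label{binary}
Suppose $q=2$ and $1\le i\le d-1$.

(i) For $j\ne d/2$ we have $|K_j(i)|\le|K_j(1)|$.

(ii) For $j=d/2$ we have $K_j(1)=0$ and $|K_j(i)|\le|K_j(2)|$.
\end{Theorem}

\begin{Corollary}\label{binarycor}
Suppose $q=2$ and $j>d/2$. The inequality $K_j(1)\le K_j(i)$ holds for
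$0\le i<d$. For $i=d$ it holds precisely when $j$ is even or $j=d$.
\end{Corollary}

Larger alphabets are covered by \cite[Theorem 1.4]{BCIM}.

\begin{Theorem}\label{nonbinary}
Suppose $q\ge3$ and $d-\frac{d-1}q\le j\le d$.

(i) The minimum of $K_j(0),\dots,K_j(d)$ is $K_j(1)$.

(ii) If $1\le i\le d$ and $(q,d,i,j)\ne(3,4,3,3)$, then
$|K_j(i)|\le|K_j(1)|$.
\end{Theorem}

\subsection{Johnson graphs}

Let $n\ge2d$ and $e=n-d$. For $0\le j\le d$, the graph $J(n,d,j)$ joins
two $d$-subsets of an $n$-set when they have $d-j$ common elements.
By Delsarte \cite[p.~48]{Delsarte}, its eigenvalues are
\begin{equation}\label{E}
E_j(i)=\sum_h(-1)^{j-h}\binom i{j-h}\binom{d-i}h\binom{e-i}h
\qquad(0\le i\le d),
\end{equation}
with $E_j(0)$ the valency.

\begin{Conjecture}[Karloff \cite{Karloff}]\label{Kconj}
If $j>d/2$, then no eigenvalue of $J(2d,d,j)$ is smaller than $E_j(1)$.
\end{Conjecture}

Karloff proved this for $j\ge5d/6$. According to
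\cite[Theorem 3.10]{BCIM}, for any $n$ and $j>0$ the value $E_j(1)$ is
smallest exactly when $j(n-1)\ge de$, and it is then also second largest
in absolute value. This is Theorem~\ref{johnson} below. For results
outside the ranges treated here, see Koshelev \cite{Koshelev} and Luo,
Cao, Li \& Li \cite{LCLL} on Johnson graphs, and Ning, Koolen \& Zhang
\cite{NKZ} on Hamming graphs.

\subsection{The method}

The only earlier proofs of Theorems \ref{nonbinary} and \ref{johnson}
that we know are those of \cite{BCIM}. For Theorem~\ref{nonbinary}, they
combine the three-term recurrence in $i$ with a direct estimate. This
suffices for $d\ge30$, and the remaining cases are left to a finite
check. For Theorem~\ref{johnson}, they use induction on $d$ by means of
relation \eqref{pascal} below. That relation does not preserve the
condition $j(n-1)\ge de$, so a strip along the boundary needs a second
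argument. It uses the trace of the squared adjacency matrix, the
multiplicities, Chv\'atal's tail inequality, and a computer verification
up to $n=11255$.

We keep the idea of induction on $d$, but take the steps
$$
H(d,q,j)\longrightarrow H(d-2,q,j-1),\qquad
J(n,d,j)\longrightarrow J(n-4,d-2,j-1).
$$
These preserve the hypotheses, so there is no boundary strip. Let $u_i$
and $v_i$ be the eigenvalues of the larger and the smaller graph, each
divided by its valency. In both schemes $-u_i$ is a nonnegative
combination of $v_{i-1}$ and $v_{i-2}$, and the induction step is the
triangle inequality. The binary case already has a short proof in
\cite{BCIM}; we include it because it comes from the same identity.

The two identities are contiguity relations for Krawtchouk and Hahn
polynomials. Such relations are a classical subject (see \cite{CMVZ} for
a systematic study), and we claim no novelty for the identities, only for
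their use here. Both are proved from \eqref{K} and \eqref{E}.

\section{The Hamming case}

Put
$$
p=q-1,\qquad t=qj-pd=j-p(d-j),\qquad u_i=K_j(i)/K_j(0).
$$
The condition $j\ge d-\frac{d-1}q$ says that $t\ge1$. When $0<j<d$, we
write $v_i$ for the analogue of $u_i$ in $H(d-2,q,j-1)$.

\subsection{Identities}

Dividing \eqref{K} by $K_j(0)=p^j\binom dj$ shows that $u_i$ is the
average of $(-1/p)^{|I\cap J|}$ over all $i$-subsets $I$ and $j$-subsets
$J$ of a $d$-set. Hence
\begin{equation}\label{crude}
|u_i|\le\min(1,\,p^{d-i-j})
\end{equation}
(the second bound is \cite[Lemma 2.3]{BCIM}). Fixing $J$ and summing over
all $I$ gives the usual generating function
\begin{equation}\label{gf}
\sum_{i=0}^d\binom di u_iz^i=(1-z/p)^j(1+z)^{d-j}.
\end{equation}
In particular $u_1=-t/(pd)$.

\begin{Proposition}\label{Hrec}
If $0<j<d$ and $2\le i\le d-1$, then
$$
-pd(d-1)\,u_i=t(d-i)\,v_{i-1}+d(i-1)\,v_{i-2}.
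$$
\end{Proposition}

\begin{proof}
The derivative of the right side of \eqref{gf} is
$$
-\frac{t+dz}p\,(1-z/p)^{j-1}(1+z)^{d-j-1}
=-\frac{t+dz}p\sum_{m=0}^{d-2}\binom{d-2}m v_mz^m.
$$
Comparing coefficients of $z^{i-1}$, we get
$$
-pd\binom{d-1}{i-1}u_i
=t\binom{d-2}{i-1}v_{i-1}+d\binom{d-2}{i-2}v_{i-2}.
$$
Now multiply by $(d-1)/\binom{d-1}{i-1}$.
\end{proof}

\subsection{Proofs}

Suppose $t\ge1$ and $j<d$, so that $d=t+q(d-j)\ge3$. In the smaller
graph, $t$ is replaced by $t+p-1\ge1$, so the hypothesis is inherited.
Moreover $v_1=-\tau/(d-2)$, where $\tau=1+(t-1)/p\ge1$.

\begin{Lemma}\label{Hstep}
Let $t\ge1$ and $j<d$.

(i) We have $|u_2|\le|u_1|$.

(ii) Let $3\le i\le d-2$ and $|v_{i-1}|,|v_{i-2}|\le|v_1|$. Then
$|u_i|\le|u_1|$, provided that
\begin{equation}\label{need}
\tau\,\bigl(d(d-1)-(d-t)(d-i)\bigr)\le t(d-1)(d-2).
\end{equation}
\end{Lemma}

\begin{proof}
(i) Proposition~\ref{Hrec} gives $pd(d-1)u_2=t\tau-d$. Since $|v_1|\le1$,
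we have $1\le\tau\le d-2$, and so $-t(d-1)\le t\tau-d\le t(d-1)$.

(ii) The two coefficients on the right in Proposition~\ref{Hrec} are
positive, with sum $d(d-1)-(d-t)(d-i)$. Apply the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary} and Corollary \ref{binarycor}]
Here $p=1$. Complementing $I$ or $J$ multiplies $(-1)^{|I\cap J|}$ by
$(-1)^j$ or $(-1)^i$, respectively. So in the theorem we may assume
$i\le d/2\le j$. Use induction on $d$.

(i) For $j=d$ we have $|u_i|=1$, and for $j=d-1$ we have $|u_i|=1-2i/d$.
Otherwise $1\le t\le d-4$, so $(d-t)(d-i)\ge2d$. As $\tau=t$, this gives
\eqref{need}, and Lemma~\ref{Hstep} applies.

(ii) Now $t=0$, so $u_1=0$, and we may assume $d\ge4$.
Proposition~\ref{Hrec} reads $u_i=-\frac{i-1}{d-1}v_{i-2}$. Thus
$|u_2|=\frac1{d-1}$, and for $3\le i\le d/2$ induction gives
$|u_i|\le\frac{i-1}{d-1}\cdot\frac1{d-3}\le|u_2|$.

The corollary follows from (i), since $u_1=1-2j/d<0$ and $u_d=(-1)^j$.
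\end{proof}

\begin{proof}[Proof of Theorem \ref{nonbinary}]
For $(q,d,j)=(3,4,3)$ the values $K_j(0),\dots,K_j(4)$ are
$32,-4,-4,5,-4$, in agreement with both parts. Exclude this graph from
now on. As $u_1<0$, it is enough to prove (ii), and we use induction
on $d$.

If $j=d$, then $u_i=(-1/p)^i$ and we are done. Let $j<d$, so that
$t\le d-3$. The smaller graph has parameter $t+p-1\ge2$, whereas
$H(4,3,3)$ has $t=1$. So the induction hypothesis holds for it without
exception. Lemma~\ref{Hstep}(i) takes care of $i=2$.

For $3\le i\le d-2$ we verify \eqref{need}. Put $M=(d-1)(d-2)$. Since
$\tau\le(t+1)/2$ and $t+1\le d-2\le M/2$, the left side of \eqref{need}
is at most
$$
\frac{t+1}2\bigl(M+2(t-1)\bigr)\le\frac{t+1}2M+\frac{t-1}2M=tM.
$$

For $i\ge d-1$ we have $|u_i|\le p^{1-j}$ by \eqref{crude}, so it
suffices that $d\le tp^{j-2}$. From $j=t+p(d-j)$ we get $d\le(3j-1)/2$,
and also $j\ge4$, because $j=3$ gives the excluded graph. If $j=4$, then
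$d=5$ and $t+p=4$, so $tp^2\ge8$. If $j\ge5$, then
$(3j-1)/2\le2^{j-2}$.
\end{proof}

Corollary~\ref{binarycor} and Theorem~\ref{nonbinary}(i) together give
Conjecture~\ref{vDSconj}.

\section{The Johnson case}

Let $0<j\le d$, and put
$$
a=d-j,\qquad b=e-j,\qquad s=jn-de=j^2-ab,\qquad u_i=E_j(i)/E_j(0).
$$
Then $0\le a\le b$, and the condition $j(n-1)\ge de$ says that $s\ge j$.
We write $E'$ and $E''$ for the sum \eqref{E} with $(d,e)$ replaced by
$(d-1,e-1)$ and $(d-2,e-2)$, respectively. When $j<d$, we put
$v_i=E''_{j-1}(i)/E''_{j-1}(0)$. This is the analogue of $u_i$ in
$J(n-4,d-2,j-1)$.

\subsection{Identities}

Pascal's rule, applied to $\binom i{j-h}$ in \eqref{E}, gives
\cite[Proposition 3.2]{BCIM}:
\begin{equation}\label{pascal}
E_j(i)=E'_j(i-1)-E'_{j-1}(i-1)\qquad(1\le i\le d).
\end{equation}
The counterpart of Proposition~\ref{Hrec} is the following.

\begin{Proposition}\label{Jrec}
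Let $d\ge3$, $j<d$ and $2\le i\le d$. Put $x=d-i$, $y=e-i$ and
$\mu=xy/(x+y)$, with $\mu=0$ if $x=0$. Then
$$
-de(d-1)(e-1)\,u_i=A\,v_{i-1}+B\,v_{i-2},
$$
where
$$
A=s\bigl(xy+(i-1)\mu\bigr),\qquad B=(i-1)\bigl(j(de-ij)-s\mu\bigr).
$$
For $i=d$ we have $A=0$, and the term $Av_{i-1}$ is omitted.
\end{Proposition}

\begin{proof}
Put
\begin{gather*}
f_h=\binom xh\binom yh,\qquad g_h=(x-h)(y-h)f_h=(h+1)^2f_{h+1},\\
T_h=(-1)^{j-1-h}\binom{i-2}{j-1-h}f_h,\qquad W=\sum_h hT_h.
\end{gather*}
Let $Y=E''_{j-1}(i-2)$ and $X=E''_{j-1}(i-1)$, with $X=0$ if $i=d$.
Since $g_h=xy\binom{x-1}h\binom{y-1}h$, formula \eqref{E} says that
$$
Y=\sum_hT_h,\qquad xyX=\sum_h(-1)^{j-1-h}\binom{i-1}{j-1-h}g_h.
$$
We claim that
\begin{align}
j^2\,E'_j(i-1)&=xyX-(i-1)(jY+W),\label{r1}\\
ab\,E'_{j-1}(i-1)&=xyX+(i-1)\bigl((n-i-j)Y-W\bigr),\label{r2}\\
xyX&=xyY-(x+y)W.\label{r3}
\end{align}
For \eqref{r1} and \eqref{r2}, expand the left side by \eqref{E}, and in
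the $h$-th term write
$$
j^2=h^2+(j-h)(j+h),\qquad ab=(x-h)(y-h)+(i-j+h)(n-i-j-h),
$$
respectively. In each case the first summand contributes $xyX$, by the
two expressions for $g_h$. The second contributes the rest, because
$$
(j-h)\binom{i-1}{j-h}=(i-j+h)\binom{i-1}{j-1-h}=(i-1)\binom{i-2}{j-1-h}.
$$
For \eqref{r3}, apply Pascal's rule in the sum for $xyX$, and use
$g_h-g_{h-1}=(xy-(x+y)h)f_h$.

Now subtract $ab$ times \eqref{r1} from $j^2$ times \eqref{r2}. By
\eqref{pascal} and $j(n-i-j)+ab=de-ij$, the result is
$$
-abj^2E_j(i)=sxyX+(i-1)\bigl(j(de-ij)Y-sW\bigr).
$$
Here $W=\mu(Y-X)$: this is \eqref{r3} if $x>0$, and both sides vanish if
$x=0$. So $-abj^2E_j(i)=AX+BY$. Finally, divide by
\[
E''_{j-1}(0)=\binom{d-2}{j-1}\binom{e-2}{j-1}
=\frac{abj^2\,E_j(0)}{de(d-1)(e-1)}.\qedhere
\]
\end{proof}

For example, $J(7,3,2)$ has $u=(1,-\frac16,-\frac16,\frac16)$. The smaller
graph is a triangle, with $v=(1,-\frac12)$, and the identities are
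$-72u_2=\frac{16}3v_1+\frac{44}3v_0$ and $-72u_3=24v_1$.

\subsection{The values $E_j(1)$ and $E_j(2)$}

The next formulas are known; compare \cite[Proposition 3.5]{BCIM} and
\cite[Section 3.2]{LCLL}.

\begin{Proposition}\label{J12}
We have $u_1=-s/(de)$. If $d\ge2$, then
$$
u_2-u_1=\frac{j(n-2)(s-j)}{de(d-1)(e-1)}.
$$
\end{Proposition}

\begin{proof}
We have $E'_j(0)=\frac{ab}{de}E_j(0)$ and
$E'_{j-1}(0)=\frac{j^2}{de}E_j(0)$, so \eqref{pascal} gives
$u_1=\frac{ab-j^2}{de}=1-\frac{jn}{de}$. The same formula for $E'$ is
$$
E'_m(1)-E'_m(0)=-\frac{m(n-2)}{(d-1)(e-1)}\,E'_m(0),
$$
where both sides vanish if $m=0$ or $m=d$. Taking $m=j$ and $m=j-1$, and
using \eqref{pascal} again, we find
\[
u_2-u_1=\frac{n-2}{(d-1)(e-1)}\cdot\frac{(j-1)j^2-jab}{de}.\qedhere
\]
\end{proof}

\subsection{An auxiliary result}

Suppose $s\ge j$ and $j<d$. Then $j(j-1)\ge ab\ge1$, so $j\ge2$ and
$d\ge3$. Passing to the smaller graph lowers each of $a,b,j$ by one.
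So $s$ is replaced by
$$
s^*=(j-1)^2-(a-1)(b-1)=s+a+b-2j,
$$
and $v_1=-\sigma$, where $\sigma=s^*/((d-2)(e-2))$.

\begin{Lemma}\label{Jstep}
Let $s\ge j$ and $j<d$.

(i) We have $s^*\ge j-1$.

(ii) If $b\ge2$, then $\sigma\le s/j^2$.
\end{Lemma}

\begin{proof}
(i) If $a+b\ge2j-1$, then $s^*\ge s-1\ge j-1$. Otherwise
$(a-1)+(b-1)\le2(j-2)$, so $(a-1)(b-1)\le(j-2)^2$ and
$s^*\ge2j-3\ge j-1$.

(ii) If $a\ge2$, put $c=a+b-4\ge0$. Then $s^*\le s+c\le s(j+c)/j$, while
$(d-2)(e-2)=(j+a-2)(j+b-2)\ge j(j+c)$.

If $a=1$, then $\sigma=(j-1)/(e-2)$. The numbers $s$ and $e-2$ are both
at least $j$ and have sum $j^2+j-2$. Hence
$s(e-2)\ge j(j^2-2)\ge j^2(j-1)$.
\end{proof}

\subsection{The smallest eigenvalue}

\begin{Theorem}[{\cite[Theorem 3.10]{BCIM}}]\label{johnson}
Let $0<j\le d\le n/2$. The minimum of $E_j(0),\dots,E_j(d)$ equals
$E_j(1)$ if and only if $j(n-1)\ge de$. When this holds,
$|E_j(i)|\le|E_j(1)|$ for $1\le i\le d$.
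\end{Theorem}

\begin{proof}
If $s<j$, then $a>0$, so $d\ge2$, and $u_2<u_1$ by
Proposition~\ref{J12}. Assume now that $s\ge j$. Then $u_1=-s/(de)<0$,
and it remains to show that $|u_i|\le|u_1|$ for $2\le i\le d$. We use
induction on $d$.

In two cases the sum \eqref{E} has at most two terms. If $a=0$, then
$|E_j(i)|=\binom{e-i}{e-d}$, which does not increase with $i$. (This is
the Kneser graph, cf.~\cite{Lovasz}.) If $a=b=1$, then $d\ge3$, and
$(-1)^iE_j(i)=(d-i)^2-i$ decreases from $d(d-2)$ to $-d$ as $i$ runs from
$1$ to $d$. In both cases the claim holds.

So let $a\ge1$ and $b\ge2$. By Lemma~\ref{Jstep}(i) and induction,
$|v_m|\le\sigma$ for $1\le m\le d-2$. Consider the coefficients in
Proposition~\ref{Jrec}. Clearly $A\ge0$. From $d\ge j$ and
$de\le j(n-1)$ we get
$$
jy\le de-ij\le j(n-1-i).
$$
The first inequality gives $B\ge0$, since $s\le j^2$ and $\mu\le y$. The
second, together with $\sigma\le s/j^2\le1$ from Lemma~\ref{Jstep}(ii),
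gives
\begin{align*}
\sigma(A+B)&=\sigma sxy+\sigma(i-1)j(de-ij)\\
&\le s\bigl(xy+(i-1)(n-1-i)\bigr)=s(d-1)(e-1).
\end{align*}
For $i\ge3$, Proposition~\ref{Jrec} and the triangle inequality now yield
$|u_i|\le s/(de)$. For $i=2$ we have
$de(d-1)(e-1)u_2=\sigma A-B\le\sigma(A+B)$, so $u_2\le s/(de)$, while
$u_2\ge u_1=-s/(de)$ by Proposition~\ref{J12}.
\end{proof}

\begin{Corollary}
Conjecture~\ref{Kconj} holds. Under its hypothesis, $E_j(1)$ is also
second largest in absolute value.
\end{Corollary}

\begin{proof}
Here $a=b\le j-1$, so $s\ge2j-1\ge j$.
\end{proof}

\end{document}
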